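\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title[The fully nonlinear parabolic thin obstacle problem]{Optimal and Generic Regularity for the Fully Nonlinear Parabolic Thin Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic thin obstacle problem for convex, uniformly elliptic operators. We obtain the optimal regularity of solutions in space and in time, and we show that near regular points the free boundary is a $C^{1,\sigma}$ graph in space-time. We then prove that the remaining free boundary points are generically rare. In three space dimensions, the free boundary of almost every solution is a $C^{1,\sigma}$ curve at almost every time. The generic results are new for the stationary fully nonlinear problem as well. No monotonicity formula is used.
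\end{abstract}

\let\thefootnote\relax\footnotetext{{\bf Mathematics Subject Classification.} 35R35; 35K55; 35B65.

{\bf Keywords.} Parabolic Signorini problem; Bellman operators; Optimal regularity; Generic regularity.}

\maketitle

\section{Introduction}

The subject of this paper is the thin obstacle problem
\begin{equation}\label{prob}
\begin{cases}
F(D^2u)-u_t\le 0 &\text{ in } Q_1,\\
u\ge\varphi &\text{ on } Q_1^*,\\
F(D^2u)-u_t=0 &\text{ in } Q_1\setminus\Delta^*,\qquad \Delta^*:=Q_1^*\cap\{u=\varphi\}.
\end{cases}
\end{equation}
Here $Q_1\subset\R^n\times\R$ is the unit cylinder and $Q_1^*=Q_1\cap\{y=0\}$. The operator $F$ is convex and uniformly elliptic with $F(O)=0$, and $\varphi\in C^4$ (see Section \ref{prelim} for notation). If $F$ is invariant under the reflection $y\mapsto-y$, even solutions of \eqref{prob} correspond to solutions of the boundary obstacle problem in a half-cylinder. For that problem Chatzigeorgiou \cite{Ch} proved $H^{1+\alpha}$ regularity with a small $\alpha>0$. We determine the best exponent, describe the free boundary $\Gamma:=\partial\Delta^*\cap Q_1^*$ near its regular points, and estimate the size of the rest of $\Gamma$.

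Let $F^*(M):=\lim_{s\to\infty}F(sM)/s$. For each unit vector $e\in\R^{n-1}$, the stationary problem for $F^*$ with zero obstacle has a distinguished solution $U_e$. It depends only on $(x\cdot e,y)$ and is homogeneous of degree $1+\alpha(e)\in(1,2)$; see Proposition \ref{known}. Put $\alpha_F:=\min_e\alpha(e)$. The endpoint statements below use the condition
\begin{equation}\label{B}
\sup\,(F^*-F)<\infty .
\end{equation}
It holds for every positively homogeneous $F$ and for every Bellman operator with bounded costs.

\begin{thm}\label{optimal}
Let $u$ solve \eqref{prob}. Let $\alpha=\alpha_F$ if \eqref{B} holds, and let $\alpha\in(0,\alpha_F)$ be arbitrary otherwise. Then
$$\|u_t\|_{L^\infty(Q_{1/2})}+\|u\|_{H^{1+\alpha}(\overline{Q}{}^+_{1/2})}+\|u\|_{H^{1+\alpha}(\overline{Q}{}^-_{1/2})}\le C,$$
where $C$ depends only on $\alpha$ and on universal quantities.
\end{thm}

The functions $U_e$ show that $\alpha_F$ cannot be increased. The endpoint can fail without \eqref{B} by \cite[Theorem 1.7]{CFR}, and $u_t$ can be discontinuous (Remark \ref{example}). For rotationally invariant $F$ one has $\alpha_F\ge\frac12$ by \cite[Theorem 1.5]{CFR}, so in that case \eqref{B} gives $u\in H^{3/2}$ on each side.

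For $P_0\in\Gamma$ we set
$$N(r)=N(P_0,r):=\inf_{b\in\R}\ \sup_{Q_r(P_0)}|u-\varphi-by| .$$
We call $P_0$ \emph{degenerate} if $N(r)=O(r^\beta)$ as $r\to0$ for every $\beta<2$, and \emph{regular} otherwise. The set of degenerate points is denoted by $\Sigma(u)$.

\begin{thm}\label{free}
Let $u$ solve \eqref{prob} and let $P_0=(X_0,t_0)$ be a regular point.
\begin{enumerate}
\item[(i)] Near $P_0$ all points of $\Gamma$ are regular and $\Delta^*=\{x\cdot e\le g(x',t)\}$. Here $e$ is the unit normal to the time slice of $\Gamma$ at $P_0$ and $x'$ is the component of $x$ orthogonal to $e$. The function $g$ is $C^{1,\sigma}$ jointly in $(x',t)$, with $\sigma>0$ universal.
\item[(ii)] If \eqref{B} holds, there are $b\in\R$ and $c>0$ such that, as $P=(X,t)\to P_0$,
$$(u-\varphi)(P)=by+c\,U_e(X-X_0)+o\big(p(P,P_0)^{1+\alpha(e)}\big).$$
\end{enumerate}
\end{thm}

Even for the Laplacian and a smooth obstacle, $\Sigma(u)$ can be very large \cite{FR}. Our next theorem says that degenerate points are unstable. If the solution is raised by $\delta$, the contact set retreats from them by $\sqrt\delta$, whereas near a regular point one expects a displacement of order $\delta$. Let $A^\pm$ be the points $x=0$, $y=\pm\frac12$, $t=-\frac34$.

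\begin{thm}\label{separation}
Let $u\le\tilde u$ be solutions of \eqref{prob} with the same $F$ and $\varphi$, and let $\delta:=\min_\pm(\tilde u-u)(A^\pm)$. If $P_0\in\Sigma(u)\cap Q^*_{1/2}$ and $\tilde P$ is any contact point of $\tilde u$, then $p(P_0,\tilde P)\ge c\sqrt\delta$, with $c>0$ universal.
\end{thm}

We apply this to uniformly bounded families $u^\tau$, $0\le\tau\le1$, of solutions with the same $F$ and $\varphi$ such that, for some $m_0>0$,
\begin{equation}\label{family}
u^{\tau'}\ge u^\tau\ \text{ in }Q_1,\qquad (u^{\tau'}-u^\tau)(A^\pm)\ge m_0(\tau'-\tau)\qquad\text{whenever }\tau<\tau'.
\end{equation}
The solutions with boundary data $u_0+\tau$ form such a family.

\begin{thm}\label{generic}
Assume \eqref{family} and let $\Sigma^\tau:=\Sigma(u^\tau)\cap Q^*_{1/2}$. Call $(\tau,t)$ exceptional if the slice of $\Sigma^\tau$ at time $t$ is nonempty (when $n\le3$), or has positive $\HH^{n-3}$ measure (when $n\ge4$).
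\begin{enumerate}
\item[(i)] For every $t$, the exceptional values of $\tau$ form a null set. For almost every $\tau$, the exceptional times form a null set. When $n\le3$ the closures of these sets are null too.
\item[(ii)] For almost every $\tau$, the set $\Sigma^\tau$ has finite $(n-1)$-dimensional parabolic Hausdorff measure.
\end{enumerate}
\end{thm}

The regular part of $\Gamma$ has parabolic dimension $n$, and the dimension in (ii) is sharp (Remark \ref{example}). In the physical dimension we obtain the following.

\begin{cor}\label{three}
Let $n=3$ and let $\varphi$ be independent of $t$.
\begin{enumerate}
\item[(i)] If the solutions in \eqref{family} are stationary, then for all $\tau$ outside a closed null set the whole free boundary of $u^\tau$ in $\{|x|<\frac12\}$ is a $C^{1,\sigma}$ curve.
\item[(ii)] If $u$ solves \eqref{prob} and $u_t>0$ in $Q_1^\pm$, then at almost every time the whole free boundary of $u$ is a $C^{1,\sigma}$ curve.
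\end{enumerate}
\end{cor}

Thin obstacle problems describe an elastic body on a rigid support, diffusion through a semipermeable wall, and stopping problems in which one may stop only on a hypersurface. When the diffusion is also controlled, the operator becomes a Bellman operator. The monotonicity formulas on which the linear theory rests are then lost.

For the Laplacian, $C^{1,\alpha}$ regularity is due to Caffarelli \cite{C79}. The optimal exponent and the regular free boundary were treated in \cite{AC} and \cite{ACS}. Generic regularity, conjectured by Schaeffer for the classical obstacle problem (see \cite{FRS}), was studied in \cite{FR} and proved for $n\le4$ in \cite{FT}. For convex fully nonlinear elliptic operators, $C^{1,\alpha}$ estimates were found in \cite{MS} and \cite{F}. Ros-Oton and Serra \cite{RS} proved that the free boundary is $C^1$ near regular points. Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} identified $\alpha_F$ and proved the stationary, zero obstacle case of Theorems \ref{optimal} and \ref{free}(ii). We know of no earlier bound on the degenerate set for a fully nonlinear thin obstacle problem.

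For the heat equation, H\"older continuity of the gradient goes back to \cite{A}. Optimal and free boundary regularity are contained in \cite{DGPT}, \cite{ACM} and \cite{PZ}. For time-monotone solutions, Carducci, Colombo and Torres-Latorre \cite{CCT} recently showed that the degenerate points are the critical points of the melting time, and that almost every time is regular if $n\le4$. In the fully nonlinear parabolic case, the estimates of \cite{Ch} were developed further by Hu and Tang \cite{HT1}. They also proved in \cite{HT2} that the free boundary is $C^1$ in the space variables near regular points, assuming semi-convexity in time. We make no assumption on time derivatives, although our obstacles are smoother than those of \cite{Ch}. For the Laplacian itself, Theorem \ref{generic} stops one dimension short of \cite{FT} and \cite{CCT}. Those works use frequency formulas and a fine analysis of blow-ups at degenerate points, and neither is available here.

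The main new argument is the proof of Theorem \ref{separation}, which needs no blow-up at the degenerate point. We compare a translate of $u$ with a convex combination of $u$ and a translate of $\tilde u$. By semi-convexity, a translation of length $h$ costs only $h^2$. So if the contact set of $\tilde u$ is much closer to $P_0$ than $\sqrt\delta$, the contact set of $u$ satisfies a two-sided cone condition at $P_0$, and this forces $P_0$ to be regular. For the endpoint exponent we borrow from \cite{CFR} the idea that, in the plane, a derivative of the difference of two solutions solves an equation in divergence form. We use it in a direct iteration, in which $u$ is replaced at each scale by an exact planar solution.

Section \ref{prelim} collects notation, the results we quote, and two positivity lemmata. Section \ref{semi} bounds $u_t$ and the second tangential derivatives. In Section \ref{blow} we show that near a regular point the solution stays close to the profiles $U_e$ at all small scales. Theorem \ref{free}(i) is proved in Section \ref{fb}, and Theorems \ref{optimal} and \ref{free}(ii) in Section \ref{sol}. Section \ref{deg} deals with degenerate points. Apart from Corollary \ref{three}, it is independent of Sections \ref{blow}--\ref{sol}.

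\section{Preliminaries}\label{prelim}

\subsection{Notations}
We write $X=(x,y)\in\R^{n-1}\times\R$ with $n\ge2$, and $P=(X,t)$. The parabolic distance is $p(P,P'):=\max\{|X-X'|,|t-t'|^{1/2}\}$. Our cylinders extend both ways in time:
$$Q_r:=\{|x|<r,\ |y|<r,\ |t|<r^2\},\qquad Q_r^\pm:=Q_r\cap\{\pm y>0\},\qquad Q_r^*:=Q_r\cap\{y=0\},$$
and $Q_r(P_0):=P_0+Q_r$. We identify $\{y=0\}$ with the space of \emph{thin vectors} $\xi=(\xi_x,\xi_t)\in\R^{n-1}\times\R$, with the Euclidean norm. A thin vector is \emph{spatial} if $\xi_t=0$. A function is in $H^{1+\alpha}$ if it is bounded, $\frac{1+\alpha}2$-H\"older in $t$, and its spatial gradient is bounded and $\alpha$-H\"older with respect to $p$.

We denote by $\mathcal M^\pm$ the Pucci operators, with constants $\lambda\le\Lambda$ such that $\mathcal M^-(M-M')\le F(M)-F(M')\le\mathcal M^+(M-M')$. We set
$$\LL w:=\mathcal M^-(D^2w)-w_t .$$
Differential inequalities are understood in the viscosity sense.

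\subsection{Problem Set-up}
Solutions of \eqref{prob} are continuous viscosity solutions. We extend $\varphi$ independently of $y$ and write $v:=u-\varphi$. We fix $K$ such that every solution under consideration satisfies $\|u\|_{L^\infty(Q_1)}+\|\varphi\|_{C^4(Q_1^*)}\le K$, the last norm being taken in $(x,t)$. A constant is \emph{universal} if it depends only on $n$, $F$ and $K$. The letters $C,c,\sigma,\gamma$ denote positive universal constants that may change from line to line. The rescaling $r^{-2}u(rX,r^2t)$ preserves $F$, so local statements need only be proved in $Q_{3/4}$.

We use the following standard facts, for which see \cite{W}, \cite{IS}. In them $f\ge0$ is a constant, and the other constants depend also on the sets involved.

\noindent$\bullet$ \textbf{Interior estimates.} Since $F$ is convex, $u$ is a classical solution outside $\Delta^*$, and
\begin{equation}\label{interior}
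|u_t|+|Du|+|D^2u|\le Cy^{-2}\quad\text{in }Q_{15/16}\setminus\{y=0\}.
\end{equation}

\noindent$\bullet$ \textbf{Harnack inequalities.} Let $w\ge0$ and $\LL w\le f$ in a cylinder with connected base. If $w\ge a$ in a subcylinder, then $w\ge ca-Cf$ on compact sets lying later than the bottom of that subcylinder. In $Q_1^\pm$, Hopf's barrier gives $w\ge(ca-Cf)|y|$ up to the flat side. If also $\LL(-w)\le f$, it suffices to know that $w\ge a$ at one earlier point.

\noindent$\bullet$ \textbf{Local maximum principle.} If $z\ge0$ and $\LL(-z)\le f$ in $Q_r$, then $\sup_{Q_{r'}}z\le C(\|z\|_{L^q(Q_r)}+f)$ for all $r'<r$ and $q>0$.

We also need three results on the stationary problem.

\begin{prop}\label{known}
Consider time-independent solutions of \eqref{prob} for the operator $F^*$ and the obstacle $0$.
\begin{enumerate}
\item[(a)] \cite{F} A solution $V$ in $B_1$ is $C^{1,\eps_0}$ in each closed half of $B_{3/4}$, with norm at most $C\|V\|_{L^\infty(B_1)}$. Here $\eps_0>0$ and $C$ depend only on $n,\lambda,\Lambda$.
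\item[(b)] \cite[Theorem 1.1]{CFR} For each unit $e\in\R^{n-1}$ there is, up to a positive factor, exactly one nonzero global solution $U_e=U(x\cdot e,y)$ with the following properties. It vanishes on $\{y=0,\ x\cdot e\le0\}$, solves the equation elsewhere, and satisfies $\partial_eU_e\ge0$ and $DU_e(0)=0$. It is homogeneous of degree $1+\alpha(e)\in(1,2)$.
\item[(c)] \cite[Theorem 4.1]{RS}, combined with (b). Let $V$ be a global solution that is convex in $x$. Suppose $V(0)=0$, $DV(0)=0$, and $|V|\le C(1+|X|^\beta)$ for some $\beta<2$. Then $V=cU_e$ for some $e$ and some $c\ge0$.
\end{enumerate}
\end{prop}

We normalize $U_e$ by $\inf_b\sup_{Q_1}|U_e-by|=1$. By (a) and the uniqueness in (b), $U_e$, $\nabla_xU_e$ and $\alpha(e)$ depend continuously on $e$. In particular $\bar\alpha:=\max_e\alpha(e)<1$. By the strong maximum principle, $\partial_eU_e>0$ outside $\{y=0,\ x\cdot e\le0\}$. The resulting lower bounds on compact sets are uniform in $e$.

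Convexity of $F$ is used through the next lemma.

\begin{lemma}\label{compare}
Let $u,u_1,\dots,u_k$ solve \eqref{prob} with the same $F$ and $\varphi$, and let $v_i=u_i-\varphi$. Let $\xi_0,\dots,\xi_k$ be thin vectors, and let $s_i\ge0$ with $\sum s_i=1$. Put
$$w=\sum_{i=1}^k s_iv_i(\cdot+\xi_i)-v(\cdot+\xi_0),\qquad \Phi=\sum_{i=1}^k s_i\varphi(\cdot+\xi_i)-\varphi(\cdot+\xi_0).$$
Then $w\ge0$ on $\Delta^*-\xi_0$, and $\LL w\le C\sup(|D^2\Phi|+|\Phi_t|)$ outside this set.
\end{lemma}

\begin{proof}
The first claim holds because $v_i\ge0$ on $\{y=0\}$. A convex combination of supersolutions of a convex equation is a supersolution, by the inf-convolution argument of \cite[Theorem 5.8]{CC}. Outside $\Delta^*-\xi_0$, the function $u(\cdot+\xi_0)$ is a classical solution. Hence $\LL(w+\Phi)\le0$ there.
\end{proof}

Applying this to difference quotients, we get for every thin $\xi$
\begin{equation}\label{dereq}
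\LL(\pm\partial_\xi v)\le C|\xi|\quad\text{in }Q_1\setminus\Delta^*.
\end{equation}

\subsection{Two Positivity Lemmata}
Fix $L:=(\Lambda(n-1)+1)/\lambda$, $d:=(32L)^{-1/2}<\frac14$ and $\eps_*:=\frac1{64}$. The first lemma is the parabolic form of a device from \cite{ACS} and \cite{RS}.

\begin{lemma}\label{positive}
Let $a>0$.
\begin{enumerate}
\item[(a)] Let $\Delta\subset Q_r^*$ be relatively closed and let $w\in C(Q_r)$. Assume that $w\ge0$ on $\Delta$ and $\LL w\le\eps_*a/r^2$ in $Q_r\setminus\Delta$. Assume also that
\begin{equation}\label{hyp}
w\ge-\eps_*a\ \text{ in }Q_r,\qquad w\ge a\ \text{ in }Q_r\cap\{|y|\ge dr\}.
\end{equation}
Then $w\ge\eps_*a|y|/r$ in $Q_{r/2}$.
\item[(b)] Let $u$ solve \eqref{prob} in $Q_r$, and let $\xi$ be thin with $|\xi|\le20$. Assume that $w=\partial_\xi v$ satisfies \eqref{hyp} for $y\ne0$, and that $a\ge C_1r^2$ with $C_1$ universal ($C_1=0$ if $\varphi=0$). Then the same conclusion holds for $y\neq0$.
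\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $a=r=1$. For $(x_0,t_0)\in Q^*_{1/2}$ let
$$z=w-\eps_*|y|+|x-x_0|^2+(t_0-t)-Ly^2$$
in $D=\{|x-x_0|<\frac14,\ |y|<d,\ t_0-\frac1{16}<t\le t_0\}$. Since $-|y|$ is concave, $\LL z\le\eps_*-1<0$ in $D\setminus\Delta$. We have $z\ge0$ on $\Delta\cap D$ and where $|y|=d$. On the rest of the parabolic boundary, $z\ge-2\eps_*+\frac1{16}-\frac1{32}=0$. Thus $z\ge0$ in $D$, and we evaluate at $(x_0,y,t_0)$.

(b) The proof of (a) uses the hypotheses only in $\overline Q_{3r/4}$. For small $h>0$, the quotient $(v(\cdot+h\xi)-v)/h$ is an average of $\partial_\xi v$ along a segment on which $y$ is constant. So it satisfies \eqref{hyp} in $\overline Q_{3r/4}$, on $\{y=0\}$ by continuity. Lemma \ref{compare} gives the other hypotheses. Now let $h\to0$.
\end{proof}

The second lemma says that a conical gap in $\Delta$ improves Hopf's lemma by a power.

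\begin{lemma}\label{hopf}
Let $\Delta\subset Q_{r_0}^*$ be relatively closed and let $e$ be a spatial unit vector. Suppose that, for some $\vartheta\in(0,1)$ and all small $s>0$, $\Delta$ misses the thin ball $\{|\xi-se|<\vartheta s\}$. Let $w\in C(Q_{r_0}\setminus\Delta)$ satisfy $\LL w\le f$ and $w\ge a_0|y|$, where $f$ and $a_0>0$ are constants. Then there is $\eta\in(0,1)$ such that $w(re)\ge r^{1-\eta}$ for all small $r>0$.
\end{lemma}

\begin{proof}
Constants here may depend on $\vartheta$. Let $a=a(r)$ be the infimum of $w/|y|$ in $Q_r\setminus\{y=0\}$, so that $a\ge a_0$. For small $r$, the cylinder $\{|x-\frac r2e|<\frac{\vartheta r}4,\ |y|<r,\ |t|<r^2\}$ misses $\Delta$. In it, $w\ge ar/2$ where $|y|>r/2$. For small $r$ the term $fr^2$ is negligible compared with $a_0r$. The weak Harnack inequality therefore gives
\begin{equation}\label{gap}
w\ge c_1ar\quad\text{in }\{|x-\tfrac r2e|\le\tfrac{\vartheta r}8,\ |y|\le\tfrac r2,\ |t|\le\tfrac34r^2\}.
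\end{equation}
In each of $Q_r^\pm$, the function $w-a|y|$ is nonnegative and satisfies $\LL(w-a|y|)\le f$. By \eqref{gap} it is at least $c_1ar/2$ on a subcylinder of size comparable to $r$, which starts at time $-\frac34r^2$. Hence $w-a|y|\ge(c_2a-Cfr)|y|$ in $Q_{r/2}$. So $a(r/2)\ge(1+c_2/2)a(r)$ for small $r$. It follows that $a(r)\ge r^{-2\eta}$ for some $\eta>0$ and all small $r$, and \eqref{gap} concludes the proof.
\end{proof}

\section{Semi-concavity properties}\label{semi}

In this section we bound the derivatives of $v$ along $\{y=0\}$. The estimates are local. The use of the local maximum principle with a small exponent is inspired by \cite{FRS2}.

\begin{prop}\label{bounds}
Let $u$ solve \eqref{prob}. Then in $Q_{7/8}$
\begin{enumerate}
\item[(A)] $|\nabla_xv|+|v_t|\le C$;
\item[(B)] $D_x^2v\ge-CI$, that is, $v+\frac C2|x|^2$ is convex in $x$.
\end{enumerate}
\end{prop}

\begin{proof}
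For a small thin vector $\xi$ and a small spatial thin vector $h$, let $w$ be either of
$$\frac{v(\cdot+\xi)-v}{|\xi|},\qquad\frac{v(\cdot+h)+v(\cdot-h)-2v}{|h|^2}.$$
By Lemma \ref{compare}, $w\ge0$ on $\Delta^*$ and $\LL w\le C$ elsewhere. So $z=\max\{-w,0\}$ satisfies $\LL(-z)\le C$ in the whole of $Q_{9/10}$. The translations preserve $y$, so \eqref{interior} gives $z\le Cy^{-2}$. Thus $z$ is universally bounded in $L^{1/4}(Q_{9/10})$. By the local maximum principle, $w\ge-C$ in $Q_{7/8}$. This is (B), and using both $\xi$ and $-\xi$ gives (A).
\end{proof}

\section{Blow-ups}\label{blow}

Let $P_0\in\Gamma\cap Q^*_{3/4}$. We move the origin to $P_0$ and consider dyadic radii $r\le\frac18$. Let $b_r$ attain the infimum in $N(r)$. If $N(r)>0$, put
$$v_r(X,t):=\frac{v(rX,r^2t)-b_r\,ry}{N(r)},\qquad\kappa_r:=\frac{N(r)}{r^2}.$$
Up to errors of size $C/\kappa_r$ coming from $\varphi$, the function $v_r$ solves \eqref{prob} with zero obstacle for the operator $F(\kappa_r\,\cdot)/\kappa_r$. By Proposition \ref{bounds},
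\begin{equation}\label{resc}
|\partial_tv_r|\le C/\kappa_r,\qquad D^2_xv_r\ge-(C/\kappa_r)I .
\end{equation}
Fix $\beta\in(1+\bar\alpha,2)$. As in \cite{RS}, we blow up at scales where $N(r)/r^\beta$ sets a record. We call $r$ \emph{$M$-good} if $N(r)/r^\beta\ge M$ and $N(r)/r^\beta\ge N(R)/R^\beta$ for all dyadic $R\in[r,\frac18]$.

\begin{lemma}\label{close}
For every $\eps>0$ there is $M\geq1$, depending only on $\eps$, $\beta$ and universal quantities, with the following property. If $r$ is $M$-good, then $r\le\frac1{16}$, and for some $e$ and $b$
\begin{equation}\label{flat}
|v_r-by-U_e|+|\nabla_xv_r-\nabla_xU_e|+|\partial_tv_r|\le\eps\quad\text{in }Q_1\setminus\{y=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are solutions, free boundary points and $M_k$-good radii $r_k$, with $M_k\to\infty$, for which the conclusion fails. Call the rescalings $w_k$. Since $N\le K$, we have $r_k\to0$, and also $\kappa_{r_k}\ge M_k\to\infty$.

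In general $\rho|b_{2\rho}-b_\rho|\le N(\rho)+N(2\rho)$. Since $r_k$ is good and $\beta>1$, this gives $|w_k|\le CR^\beta$ in $Q_R$ for $1\le R\le1/(8r_k)$. By \eqref{resc}, the $w_k$ are locally uniformly Lipschitz in $(x,t)$. Boundary H\"older estimates in each half-space \cite{W} then make them locally equicontinuous. A subsequence converges locally uniformly to a function $V$. This limit is independent of $t$, convex in $x$, and solves the problem for $F^*$ with zero obstacle. Moreover
$$V(0)=0,\qquad |V|\le C(1+|X|^\beta),\qquad \inf_b\sup_{Q_1}|V-by|=1 .$$

By Proposition \ref{known}(a), and since $V\ge0$ on $\{y=0\}$, we have $V=by-c_0|y|+o(|X|)$ at the origin. Here $c_0\ge0$ because $V$ is a supersolution. Suppose $c_0>0$. Fix a small $\rho$ and then take $k$ large. The function $by-w_k$ vanishes on the contact set of $w_k$, and it satisfies the hypotheses of Lemma \ref{positive}(a) in $Q_\rho$ with $a=c_0d\rho/2$. Hence $w_k\le0$ on $Q^*_{\rho/2}$. This is impossible, since the origin is a free boundary point. So $c_0=0$, and Proposition \ref{known}(c) gives $V=by+U_e$ for some $e$.

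Finally, semi-convexity traps each spatial thin derivative of $w_k$ between its backward and forward difference quotients, up to a small error. Since $\nabla_xU_e$ is continuous, $\nabla_xw_k\to\nabla_xU_e$ uniformly in $Q_1\setminus\{y=0\}$. Thus \eqref{flat} holds for large $k$, a contradiction.
\end{proof}

The profiles have degree less than $\beta$, so one good scale makes all smaller scales good.

\begin{prop}\label{persist}
Let $\eps>0$ be small, depending on $\beta$, and let $M$ be as in Lemma \ref{close}. If $P_0$ is degenerate, then $N(r)<Mr^\beta$ for all dyadic $r\le\frac18$. If $P_0$ is regular, there is a largest dyadic $r_*\le\frac1{16}$ with $N(r_*)\ge Mr_*^\beta$, and $N(r_*)\le4Mr_*^\beta$. In that case every dyadic $r\le r_*$ is $M$-good, \eqref{flat} holds with some $e=e(r)$, and
\begin{equation}\label{ratio}
\Big|\frac{N(r/2)}{N(r)}-2^{-1-\alpha(e(r))}\Big|\le\eps .
\end{equation}
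Moreover $N(r)/r^\beta\to\infty$, and in \eqref{flat} and \eqref{ratio} one can replace $\eps$ by $o(1)$ as $r\to0$.
\end{prop}

\begin{proof}
Suppose that $N(r)\ge Mr^\beta$ for some dyadic $r\le\frac18$, and let $r_*$ be the largest such radius. It is $M$-good, and $N(r_*)\le N(2r_*)\le 4Mr_*^\beta$. If $r$ is $M$-good, then \eqref{flat} and the homogeneity of $U_e$ give \eqref{ratio}. Since $\beta>1+\bar\alpha$, for small $\eps$ we obtain
$$\frac{N(r/2)}{(r/2)^\beta}\ge(1+c_\beta)\frac{N(r)}{r^\beta},\qquad c_\beta>0 .$$
So $r/2$ is $M$-good. By induction all dyadic $r\le r_*$ are $M$-good, and $N(r)/r^\beta\to\infty$. Lemma \ref{close} with larger and larger $M$ then gives the $o(1)$ statement. From it we deduce that $N(r)/r^{\beta'}\to\infty$ for every $\beta'>1+\bar\alpha$.

Therefore, if $r_*$ exists for one admissible choice of $\beta$ and $M$, then $P_0$ is regular and $r_*$ exists for every such choice. Conversely, at a regular point $r_*$ exists, by definition, when $\beta$ is close enough to $2$.
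\end{proof}

From now on $\beta:=(3+\bar\alpha)/2$. Let $\alpha<\alpha_F$, and choose $\eps$ with $2^{-1-\alpha_F}+\eps\le2^{-1-\alpha}$. Iterating \eqref{ratio} from $r_*$, we find that every $P_0\in\Gamma\cap Q^*_{3/4}$ satisfies
\begin{equation}\label{growth}
N(r)\le Cr^{1+\alpha}\qquad\text{for }0<r\le\tfrac18,
\end{equation}
with $C$ depending also on $\alpha$.

In the next two sections $\eps$ is small and universal, and $M$ is large and universal. At a regular point, for dyadic $r\le r_*$, \eqref{flat} gives
\begin{align}
&|\nabla_xv|\le CN(r)/r&&\text{in }Q_r\setminus\{y=0\},\label{up}\\
&|\nabla_xv|\ge cN(r)/r,\quad\Big|\frac{\nabla_xv}{|\nabla_xv|}-e(r)\Big|\le\frac1{100}&&\text{in }Q_r\cap\{|y|\ge dr/16\},\label{low}\\
&v\ge cN(r)&&\text{on }Q_r^*\cap\{x\cdot e(r)\ge r/4\}.\label{pos}
\end{align}

\section{Regularity of the free boundary}\label{fb}

Let the origin be a regular point as in Section \ref{blow}, and let $e_*:=e(r_*)$. We first find a cone of directions in which $v$ is monotone. We then enlarge it from scale to scale, in the spirit of \cite{C87} and \cite{DS}, treating $t$ as one more tangential variable.

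Let $\xi=(e_*+\xi',\xi_t)$ with $\xi'\perp e_*$, $|\xi'|\le10$ and $|\xi_t|\le r_*$. By \eqref{flat}, the function $r_*\partial_\xi v/N(r_*)$ is within $20\eps$ of $\partial_{e_*}U_{e_*}(\cdot/r_*)$. So Lemma \ref{positive}(b) applies in $Q_{r_*}$ with $a=cN(r_*)/r_*$, which is at least $cMr_*^2$. We conclude that
\begin{equation}\label{cone}
\partial_{e_*}v>0,\quad|\nabla_xv-(\partial_{e_*}v)e_*|\le\tfrac1{10}\partial_{e_*}v,\quad r_*|v_t|\le\partial_{e_*}v\qquad\text{in }Q_{r_*/2}\setminus\{y=0\}.
\end{equation}

\begin{lemma}\label{decay}
Let $\xi$ be either a spatial unit vector orthogonal to $e_*$, or the vector $(0,r_*)$. For $r\le r_*/2$, the oscillation $\omega(r)$ of $q=\partial_\xi v/\partial_{e_*}v$ in $Q_r\setminus\{y=0\}$ is at most $C(r/r_*)^\sigma$.
\end{lemma}

\begin{proof}
By \eqref{cone}, $|q|\le1$. Fix a dyadic $r\le r_*/2$. Write $\omega=\omega(r)$, and let $m$ be the infimum of $q$ in $Q_r\setminus\{y=0\}$. Let $A_r$ be the point $x=0$, $y=r/2$, $t=-r^2/2$. After replacing $\xi$ by $-\xi$ if necessary, we have $q(A_r)\ge m+\omega/2$.

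The function $w=\partial_\xi v-m\partial_{e_*}v$ is nonnegative in $Q_r\setminus\Delta^*$, and $\LL(\pm w)\le C$ there by \eqref{dereq}. By \eqref{low} and \eqref{cone}, $w(A_r)\ge c\,\omega N(r)/r$. By \eqref{pos}, the two halves of $Q_r$ are joined through the non-contact region $\{x\cdot e(r)>r/4\}$. The Harnack inequality thus gives
$$w\ge c\,\omega N(r)/r-Cr^2\quad\text{in }Q_{r/2}\cap\{|y|\ge dr/2\}.$$

Suppose that $\omega\ge C_2r^3/N(r)$, with $C_2$ large and universal. In view of \eqref{up}, for a small universal $\theta>0$ the directional derivative $w-\theta\omega\,\partial_{e_*}v$ satisfies the hypotheses of Lemma \ref{positive}(b) in $Q_{r/2}$, with $a=c\,\omega N(r)/r$. Hence $q\ge m+\theta\omega$ in $Q_{r/4}\setminus\{y=0\}$. Since $r^3/N(r)\le r^{3-\beta}\le r/r_*$, we have in all cases
$$\omega(r/4)\le\max\{(1-\theta)\omega(r),\,C_2r/r_*\},$$
and the lemma follows by iteration.
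\end{proof}

By Lemma \ref{decay}, $\nabla_{x,t}v/\partial_{e_*}v$ has a limit $\nu=\nu(P_0)$ at the origin. Put $e:=\nu_x/|\nu_x|$. By \eqref{cone} and \eqref{low}, we have $e\cdot e(r)\ge\frac12$, and $\partial_ev$ is comparable to $|\nabla_xv|$ in $Q_{r_*/2}\setminus\{y=0\}$. Together with \eqref{up}, the lemma gives for dyadic $r\le r_*/2$
\begin{equation}\label{trans}
|\nabla_xv-(\partial_ev)e|\le C(r/r_*)^\sigma N(r)/r\quad\text{in }Q_r\setminus\{y=0\}.
\end{equation}
In particular $e(r)\to e$ as $r\to0$.

\begin{proof}[Proof of Theorem \ref{free}(i)]
There is a dyadic $r_1$ with $N(P_0,r_1)>Mr_1^\beta$. By continuity, the same holds at all $P\in\Gamma$ near $P_0$. These points are therefore regular, with $r_*(P)\ge r_1$. Let $\bar\nu(P):=\nu(P)/|\nu(P)|$. In the rest of this proof $C$ may depend on $r_1$. By Lemma \ref{decay},
$$\Big|\frac{\nabla_{x,t}v}{|\nabla_{x,t}v|}-\bar\nu(P)\Big|\le Cr^\sigma\quad\text{in }Q_r(P)\setminus\{y=0\},\qquad r\le r_1/2 .$$
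Comparing at a common point gives $|\bar\nu(P)-\bar\nu(P')|\le Cp(P,P')^\sigma$.

The estimate also shows that $v$ is nondecreasing in $Q_r(P)$ along the open cone of thin directions $\{\xi\cdot\bar\nu(P)>Cr^\sigma|\xi|\}$. So, inside $Q_r^*(P)$, the opposite cone with vertex $P$ lies in $\Delta^*$. The cone itself misses $\Delta^*$, since otherwise $P$ would be an interior contact point. For small $r$ and $P$ near $P_0$, the cone contains a fixed neighborhood of $e$. Hence $\Delta^*$ is locally a Lipschitz subgraph in the direction $e$. Letting $r\to0$, we see that the graph has a tangent plane at each of its points $P$, with normal $\bar\nu(P)$. It is therefore $C^{1,\sigma/2}$ in $(x',t)$.
\end{proof}

\section{Regularity of the solution}\label{sol}

We now reach the endpoint in \eqref{growth}. Lemmata \ref{planepos} and \ref{planeexp} give an expansion for exact planar solutions. Lemma \ref{replace} shows that, near a regular point, $v$ is approximated by such solutions with a power rate. An iteration then yields the sharp growth.

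In this section $B_r$ is a disc in the $(x_1,y)$-plane, $S:=\{x_1\le0,\ y=0\}$ and $A:=(0,\frac12)$. The first lemma is a form of the boundary Harnack principle (compare the appendix of \cite{CFR}), and its proof follows \cite{DS}.

\begin{lemma}\label{planepos}
Let $z\in C(B_1)$ vanish on $S$ and be a weak solution of $\operatorname{div}(a\nabla z)=0$ in $B_1\setminus S$. Here $a$ is bounded, measurable and uniformly elliptic, but not necessarily symmetric. There is $\eps_1>0$, depending only on the ellipticity, such that if $z(A)>0$ and $z\ge-\eps_1z(A)$ in $B_1$, then $z\ge0$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
We use the Harnack inequality and the local maximum principle of \cite[Section 8.6]{GT}. Let $z(A)=1$, and let $c_0$ and then $\eta$ be small constants to be fixed. The Harnack inequality for $z+\eps_1$ gives $z+\eps_1\ge2a_0$ in $B_{7/8}\cap\{|y|\ge\eta/4\}$, where $a_0=a_0(\eta)>0$. Take $\eps_1=c_0a_0$. Fix $|x_1|\le\frac12$, and let $D_k$ be the disc with center $(x_1,0)$ and radius $\rho_k=2^{-k-2}$. We claim that
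$$z\ge-c_0^{k+1}a_0\ \text{ in }D_k,\qquad z\ge c_0^ka_0\ \text{ in }D_k\cap\{|y|\ge\eta\rho_k\}.$$

This holds for $k=0$. Assume it for $k$. Apply the Harnack inequality to $z+c_0^{k+1}a_0$ between a point with $\eta\rho_{k+1}\le|y|\le\eta\rho_k$ and the point with twice its height. This gives the second inequality for $k+1$, with a constant $c_0$ independent of $\eta$. Next, $z^-$ is a subsolution in all of $D_k$, and it vanishes outside the strip $\{|y|<\eta\rho_k\}$. So $\sup_{D_{k+1}}z^-\le C\eta^{1/2}c_0^{k+1}a_0\le c_0^{k+2}a_0$ if $\eta$ is small. This proves the claim, which implies that $z>0$ in $B_{1/2}\setminus\{y=0\}$.
\end{proof}

Fix $e$. Write $U_e=U(x\cdot e,y)$, and let $G$ be the restriction of $F^*$ to functions of $(x_1,y)=(x\cdot e,y)$. We say that $V$ is a \emph{slit solution} in $B_r$ if $V$ is a classical solution of $G(D^2V)=0$ in $B_r\setminus S$, and $V_1:=\partial_{x_1}V$ extends to a nonnegative continuous function in $B_r$ that vanishes on $S$.

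\begin{lemma}\label{planeexp}
Let $V$ be a slit solution in $B_1$ with $|V_1-mU_1|\le E$, where $m\ge0$. Then there is $m'\ge0$ such that $|m'-m|\le CE$ and $|V_1-m'U_1|\le CE|X|^{\alpha(e)+\sigma}$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $\mu\ge0$. Since $G$ is positively homogeneous, $w=V-\mu U$ solves a linear uniformly elliptic equation $a_{ij}w_{ij}=0$ in $B_1\setminus S$. Divide by $a_{22}$ and differentiate in $x_1$. Then $z=V_1-\mu U_1$ solves
$$\partial_{x_1}\Big(\frac{a_{11}}{a_{22}}z_{x_1}+\frac{2a_{12}}{a_{22}}z_y\Big)+z_{yy}=0$$
weakly. So Lemma \ref{planepos} applies to $\pm z$ in every disc $B_r$ with $r\le1$. Taking $\mu=m+CE$, and $\mu=m-CE$ if this number is positive, we get $|V_1/U_1-m|\le CE$ in $B_{1/2}\setminus S$.

Now suppose that $0\le m_1\le V_1/U_1\le m_2$ in $B_r\setminus S$, with $m_1<m_2$. By homogeneity, $\sup_{B_r}U_1\le CU_1(rA)$. If $V_1/U_1\ge\frac12(m_1+m_2)$ at $rA$, take $\mu=m_1+\theta(m_2-m_1)$. For a small universal $\theta$, Lemma \ref{planepos} gives $V_1\ge\mu U_1$ in $B_{r/2}$. In the opposite case we get in the same way $V_1\le(m_2-\theta(m_2-m_1))U_1$ there. Hence the oscillation of $V_1/U_1$ in $B_r\setminus S$ is at most $CEr^\sigma$. We let $m'$ be the limit of this quotient at the origin.
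\end{proof}

We return to a regular point, placed at the origin, with $r_*$ and $e$ as in Section \ref{fb}. Let $\zeta(x_1,y):=\partial_ev(x_1e,y,0)$.

\begin{lemma}\label{replace}
Assume \eqref{B}. There is a universal dyadic $\rho_0$ such that, for each dyadic $r\le\rho_0r_*$, there is a slit solution $V$ in $B_{r/16}$ with
$$|\zeta-V_1|\le C(r/r_*)^\gamma N(r)/r\quad\text{in }B_{r/16}\setminus\{y=0\}.$$
\end{lemma}

\begin{proof}
We work with $v_r$, and scale back at the end using the homogeneity of $G$. Put $\rho=r/r_*$ and $z(x_1,y)=v_r(x_1e,y,0)$. Let $W$ solve the stationary planar problem for $G$ in $B_1$, with zero obstacle and $W=z$ on $\partial B_1$. It exists by Perron's method, since $z(\pm1,0)\ge0$, and $|W|\le1$.

\textbf{Step 1.} \emph{$W$ is close to $z$.} Let $\sigma_1=\min\{\sigma,2-\beta\}$, with $\sigma$ from \eqref{trans}, and let $R=\rho^{-\sigma_1/5}$. Regard $z$ and $W$ as functions on
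$$\mathcal D=\{x_1^2+y^2<1,\ |x'|<R,\ -R^2<t\le0\}.$$
We have $1/\kappa_r\le r^{2-\beta}\le\rho^{\sigma_1}$. Use \eqref{trans} at a dyadic radius between $2Rr$ and $4Rr$. Since $r$ is good, this gives $|\nabla_{x'}v_r|\le C(R\rho)^\sigma R^{\beta-1}$ in $\mathcal D\setminus\{y=0\}$. Together with \eqref{resc}, it follows that
$$|v_r-z|\le CR^3\rho^{\sigma_1}=CR^{-2}\quad\text{in }\mathcal D .$$

By \eqref{B}, $v_r$ solves the problem for $F^*$ with zero obstacle, up to a right-hand side of size $C/\kappa_r\le CR^{-2}$. Wherever one of $v_r$ and $W$ is strictly larger than the other, the larger one is outside its contact set. Hence $\LL(-|v_r-W|)\le CR^{-2}$ in $\mathcal D$. Also $|v_r-W|\le CR^{-2}$ where $x_1^2+y^2=1$, and $|v_r-W|\le C$ everywhere in $\mathcal D$. Compare with the barrier $CR^{-2}\big(1+|x'|^2-t+L(1-y^2)\big)$ and evaluate at $x'=0$, $t=0$. We obtain
$$|z-W|\le\eta:=CR^{-2}\quad\text{in }B_1 .$$
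By \eqref{resc} and Proposition \ref{known}(a), for small $h>0$ we then have $|z_1-W_1|\le C(h^{\eps_0}+\eta/h+h)$ in $B_{1/2}\setminus\{y=0\}$. Choosing $h=\sqrt\eta$ gives
\begin{equation}\label{c1close}
|z_1-W_1|\le C\eta^{\eps_0/2}\quad\text{in }B_{1/2}\setminus\{y=0\}.
\end{equation}

\textbf{Step 2.} \emph{The contact set of $W$ is close to $S$.} We know that $z_1\ge0$, and that $z_1\ge c$ where $|y|\ge d/16$. If $\rho_0$ is small, \eqref{c1close} and Lemma \ref{positive}(b) give $W_1\ge c|y|$ for $|x_1|,|y|<\frac18$. So the contact set of $W$ in $(-\frac18,\frac18)$ has the form $\{x_1\le s\}$, where we put $s=-\frac18$ if it is empty.

For dyadic $\ell\le1$, \eqref{pos} and the goodness of $\ell r$ give $z(\ell/2,0)\ge cN(\ell r)/N(r)\ge c\ell^2$. Therefore $s\le C\sqrt\eta$. If $s<0$, take $x_1\in(s,0)$ and apply the Harnack inequality to $W_1$ in the disc with center $(x_1,0)$ and radius $x_1-s$. It gives $W_1(x_1,0)\ge c(x_1-s)$. Integrating, $cs^2\le W(0,0)\le\eta$.

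In both cases $|s|\le C\sqrt\eta$. Thus $V(x_1,y):=W(x_1+s,y)$ is a slit solution in $B_{1/16}$. By Proposition \ref{known}(a) and \eqref{c1close}, $|z_1-V_1|\le C\eta^{\eps_0/2}=C\rho^\gamma$ there.
\end{proof}

\begin{prop}\label{sharp}
Assume \eqref{B}. At a regular point of $Q^*_{3/4}$ we have $N(r)\le Cr^{1+\alpha(e)}$ for $r\le\frac18$, with $C$ universal. Moreover, $N(r)/r^{1+\alpha(e)}$ has a positive limit as $r\to0$ through dyadic values.
\end{prop}

\begin{proof}
Write $\alpha=\alpha(e)$. Let $r_k=\theta^k\rho_0r_*$, where $\theta\le\frac12$ is dyadic and will be chosen. Put $N_k=N(r_k)/r_k^{1+\alpha}$. We construct numbers $m_k\ge0$, starting from $m_0=0$, and we set
$$E_k:=r_k^{-\alpha}\sup_{B_{r_k/16}\setminus\{y=0\}}|\zeta-m_kU_1| .$$
Given $m_k$, apply Lemma \ref{planeexp}, rescaled, to the slit solution that Lemma \ref{replace} provides at $r_k$. This gives $m_{k+1}\ge0$ with
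\begin{equation}\label{iter}
|m_{k+1}-m_k|\le C_3\big(E_k+\theta^{k\gamma}N_k\big),\qquad E_{k+1}\le C_3\theta^\sigma E_k+C_3\theta^{-1}\theta^{k\gamma}N_k ,
\end{equation}
where $C_3$ does not depend on $\theta$. Fix $\theta$ so that $C_3\theta^\sigma\le\frac12$.

By \eqref{low} at the point $(0,r_k/32)$, we have $N_k\le C(m_k+E_k)$. So $T_k:=m_k+2C_3E_k$ satisfies $T_{k+1}\le(1+C\theta^{k\gamma})T_k$. By \eqref{up} and Proposition \ref{persist},
$$T_0\le CN_0\le CN(r_*)/r_*^{1+\alpha}\le C .$$
Hence $T_k$ and $N_k$ are universally bounded. Since $N(r)<Mr^\beta$ for dyadic $r>r_*$, the first claim follows.

Now \eqref{iter} shows that $E_k\to0$ and that $m_k$ converges to some $m_\infty$, both geometrically. Evaluate \eqref{flat} at $(0,\frac1{32})$, with $\eps=o(1)$ and $e(r_k)\to e$. This gives $N_k\to m_\infty$. By \eqref{ratio}, $N(r/2)/N(r)\to2^{-1-\alpha}$. So $N(r)/r^{1+\alpha}\to m_\infty$ along all dyadic radii, and $N_{k+1}/N_k\to1$. If $m_\infty$ were $0$, then $N_k\le C(m_k+E_k)$ would decay geometrically, which contradicts the last limit.
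\end{proof}

\begin{proof}[Proof of Theorem \ref{free}(ii)]
By Propositions \ref{persist} and \ref{sharp}, there are numbers $b'_r$ such that
$$\sup_{Q_r}|v-b'_ry-m_\infty U_e|=o(r^{1+\alpha(e)})$$
along dyadic $r\to0$. Hence $|b'_r-b'_{r/2}|=o(r^{\alpha(e)})$. Summing, $b_r'=b+o(r^{\alpha(e)})$ for some $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
The bound on $u_t$ is Proposition \ref{bounds}. Estimate \eqref{growth} holds for the stated $\alpha$; at the endpoint this follows from Propositions \ref{persist} and \ref{sharp}. Summing the differences $b_r-b_{r/2}$, we find for each $P\in\Gamma\cap Q^*_{3/4}$ a number $b_P$ with
$$|b_P|\le C,\qquad|v-b_Py|\le Cr^{1+\alpha}\ \text{ in }Q_r(P)\quad\text{for }r\le\tfrac18 .$$
Comparing two such estimates gives $|b_P-b_{P'}|\le Cp(P,P')^\alpha$.

Fix $t$, and let $\Gamma_t$ be the slice of $\Gamma$ at that time. Since $u_t$ is bounded, $|F(D^2v)|\le C$ outside $\Delta^*$. For $(X,t)\in Q^+_{1/2}$, let $\varrho=\min\{\frac1{32},\operatorname{dist}(X,\Gamma_t)\}$. Let $\ell=b_Py$, with $P$ a nearest point of $\Gamma_t$, if $\varrho<\frac1{32}$, and let $\ell=0$ otherwise. Then $|v-\ell|\le C\varrho^{1+\alpha}$ in the $n$-dimensional ball $B_\varrho(X)$.

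The part of this ball in $\{y=0\}$ is connected and misses $\Gamma_t$. So it is either disjoint from the contact set or contained in it. In the first case we use interior $W^{2,q}$ estimates for convex equations \cite[Chapter 7]{CC}, with $q$ large. In the second we also use their version up to a flat boundary with zero data \cite{Wi}. In both cases
$$|Dv-D\ell|\le C\varrho^\alpha,\qquad[Dv]_{C^\alpha}\le C\qquad\text{in }B_{\varrho/2}(X)\cap\{y>0\}.$$

Given two points $X$ and $X'$, either one lies in the half-size ball of the other, or both radii are at most $2|X-X'|$. In the first case we use the second bound. In the second case we use the first bound and the H\"older continuity of $b_P$. Thus $v(\cdot,t)$ is bounded in $C^{1,\alpha}$ up to $\{y=0\}$, uniformly in $t$. Interpolating with the Lipschitz bound in time gives $|Dv(X,t)-Dv(X,t')|\le C|t-t'|^{\alpha/(1+\alpha)}$, which is more than we need. The lower half-cylinder is treated in the same way.
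\end{proof}

\section{Degenerate points}\label{deg}

We first prove the separation estimate. Theorem \ref{generic} will then follow from a covering argument of Sard type.

\begin{proof}[Proof of Theorem \ref{separation}]
We may assume that $\delta>0$. Note that $\delta\le2K$, and put $\tilde v=\tilde u-\varphi$. In each of $Q_1^\pm$ we have $\LL(\pm(\tilde u-u))\le0$, so the Harnack inequality gives
\begin{equation}\label{gain}
\tilde v-v\ge c\delta\quad\text{in }Q_{3/4}\cap\{|y|\ge d/8\}.
\end{equation}
Let $\mu=c_1\delta$, where $c_1$ is small and universal. Move the origin to $P_0$, and write $\tilde P=(h,\tilde t)$ as a thin vector. Suppose that $|h|^2\le\mu/8$ and $|\tilde t|\le\mu/8$. We will show that the origin is then a regular point, which proves the theorem.

\textbf{Step 1.} \emph{A convexity inequality.} Let $H=(h',t')$ and $k$ be thin vectors with $|h'|^2+|t'|\le\mu$ and $|k|\le\mu$, and let $0<s\le1$. We claim that
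\begin{equation}\label{key}
w:=\frac1s\Big[(1-s)v+s\,\tilde v(\cdot+H)-v(\cdot+sh'+sk)\Big]\ge c\delta|y|\quad\text{in }Q_{1/16}.
\end{equation}
Indeed,
\begin{align*}
w={}&(\tilde v-v)(\cdot+H)+\big[v(\cdot+H)-v(\cdot+h')\big]\\
&+\frac{(1-s)v+sv(\cdot+h')-v(\cdot+sh')}s+\frac{v(\cdot+sh')-v(\cdot+sh'+sk)}s .
\end{align*}
By Proposition \ref{bounds}, the last three terms are at least $-C|t'|$, $-C|h'|^2$ and $-C|k|$ respectively. The first term is nonnegative and obeys \eqref{gain}. Hence $w\ge-C\mu$ in $Q_{1/8}$, and $w\ge c\delta-C\mu$ where $|y|\ge d/8$.

By Lemma \ref{compare}, $w\ge0$ on $\Delta^*-s(h'+k)$, and $\LL w\le C\mu$ elsewhere. For the last bound, apply the same decomposition to $D^2\varphi$ and $\varphi_t$, which are $C^2$ functions. If $c_1$ is small, Lemma \ref{positive}(a) in $Q_{1/8}$ gives \eqref{key}.

\textbf{Step 2.} \emph{A cone of non-contact points.} Let $Z\in\Delta^*$ with $|Z|\le\mu/8$. Use \eqref{key} at the point $Z$, with $H=\tilde P-Z$. The first two terms in the bracket vanish, so $v(Z+sh'+sk)\le0$. Since $|h'-h|\le\mu/8$, we conclude that
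\begin{equation}\label{segment}
Z+s(h+k)\in\Delta^*\qquad\text{for all thin }k\text{ with }|k|\le\mu/2\text{ and all }0<s\le1 .
\end{equation}
The origin belongs to $\Delta^*$ but is not interior to it. So \eqref{segment} with $Z=0$ shows that $h\ne0$. It also shows that no point $Z=-s(h+k)$, with $|k|<\mu/2$ and $s>0$ small, lies in $\Delta^*$. Indeed, for such a contact point \eqref{segment} would cover a thin neighborhood of the origin. Thus, near the origin, $\Delta^*$ misses an open space-time cone around the spatial direction $-h$.

\textbf{Step 3.} \emph{Growth along the cone.} From here on constants need not be universal. Take $H=\tilde P$ and $k=0$ in \eqref{key}, and let $s\to0$. Outside $\Delta^*$ the functions $w$ converge locally uniformly to
$$w_0=\tilde v(\cdot+\tilde P)-v-\partial_hv .$$
So $w_0\ge c\delta|y|$ and $\LL w_0\le C$ in $Q_{1/16}\setminus\Delta^*$. By Step 2 and Lemma \ref{hopf}, $w_0(-rh)\ge cr^{1-\eta}$ for small $r$ and some $\eta\in(0,1)$.

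On the other hand, $v(-rh)\ge0$. Also $\tilde v(\tilde P-rh)\le Cr$, because $\tilde v$ is Lipschitz in $x$ and vanishes at $\tilde P$. Therefore, for small $r$,
$$\frac d{dr}\,v(-rh)=-\partial_hv(-rh)\ge cr^{1-\eta}-Cr .$$
Integrating, $v(-rh)\ge cr^{2-\eta}$. Since $N(r)\ge\sup_{Q^*_r}v$, the origin is regular.
\end{proof}

The passage from a separation estimate to generic regularity follows the scheme of \cite{FRS} and \cite{FR}. The borderline step is the argument behind Sard's theorem for $C^{1,1}$ functions; see \cite{Ba}.

\begin{proof}[Proof of Theorem \ref{generic}]
Let $P\in\Sigma^\tau$ and $P'\in\Sigma^{\tau'}$. Theorem \ref{separation} and \eqref{family} give $|\tau-\tau'|\le Cp(P,P')^2$, where $C$ now depends also on $m_0$. Let $E$ be the closure of $\bigcup_\tau\Sigma^\tau$. Then there is a function $T:E\to[0,1]$ such that
\begin{equation}\label{T}
\Sigma^\tau\subset T^{-1}(\tau),\qquad|T(P)-T(P')|\le Cp(P,P')^2 .
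\end{equation}

For (ii), cover $E$ by $Cr^{-n-1}$ thin cylinders of radius $r$. Let $k_r(\tau)$ be the number of them that meet $T^{-1}(\tau)$. By \eqref{T}, $\int_0^1k_r(\tau)\,d\tau\le Cr^{1-n}$. By Fatou's lemma, $\liminf_{r\to0}r^{n-1}k_r(\tau)<\infty$ for almost every $\tau$, where $r$ runs through dyadic values.

For (i), let $m=\max\{n-1,2\}$, and regard the slice $E_t$ as a compact subset of $\R^m$. Let $\Psi(\tau,t)$ be the $(m-2)$-dimensional Hausdorff content of $E_t\cap T^{-1}(\tau)$. When $m=2$, this is $1$ or $0$ according as the set is nonempty or empty. Since $E$ is compact and $T$ is continuous, $\Psi$ is upper semicontinuous. It is positive at every exceptional pair.

Fix $t$ and a large integer $j$. Consider the closed cubes $I$ of a grid of side $r$ that meet $E_t$, and divide each of them into $j^m$ equal subcubes. Call $I$ \emph{full} if all its subcubes meet $E_t$. In a full cube, any two points of $E_t$ are joined by a chain of at most $Cj$ points of $E_t$, with steps of length at most $Cr/j$. So \eqref{T} gives $\osc_{I\cap E_t}T\le Cr^2/j$.

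Each of the other cubes contains a subcube that lies in the $Cr$-neighborhood of $E_t$ but outside $E_t$. The measure of that region tends to $0$ with $r$, because $E_t$ is compact. For fixed $j$ there are therefore only $o(r^{-m})$ such cubes, and on each of them the oscillation of $T$ is at most $Cr^2$. Altogether,
$$\int_0^1\Psi(\tau,t)\,d\tau\le C\sum_Ir^{m-2}\osc_{I\cap E_t}T\le\frac Cj+o(1).$$
Let $r\to0$ and then $j\to\infty$. We find that $\Psi(\tau,t)=0$ for every $t$ and almost every $\tau$. Fubini's theorem gives the second assertion. When $n\le3$ the set $\{\Psi>0\}$ is compact, which gives the third.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Part (i) follows from Theorem \ref{generic}(i) at $t=0$ and from Theorem \ref{free}(i). For (ii), take a small cylinder centered on $Q_1^*$ and rescale it to $Q_1$. The time translates $u(X,t+\tau\tau_0)$, with $\tau_0>0$ small, have the same obstacle. They satisfy \eqref{family}, since $u_t$ is continuous and positive away from $\{y=0\}$. Apply Theorem \ref{generic}(i) at a fixed time, and cover $Q_1^*$ by countably many of the resulting neighborhoods. It follows that $\Sigma(u)$ has empty slices at almost every time, and Theorem \ref{free}(i) applies.
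\end{proof}

\begin{remark}\label{example}\rm
Let $F(M)=\operatorname{tr}M$ and $\varphi=0$. Define
$$u=-t-\frac{y^2}2\quad\text{for }t\le0,\qquad u=-\frac{y^2}2-\int_0^t\operatorname{erf}\Big(\frac{|y|}{2\sqrt s}\Big)\,ds\quad\text{for }t>0 .$$
This function solves \eqref{prob}, with $\Delta^*=\{y=0,\ t\ge0\}$. Its time derivative is discontinuous on $\Gamma=\{y=0,\ t=0\}$, so the bound on $u_t$ in Theorem \ref{optimal} cannot be improved to continuity. Since $u$ is parabolically homogeneous of degree $2$, every point of $\Gamma$ is degenerate. The translates $u^\tau=u(X,t-\tau/8)$ satisfy \eqref{family}, and $\Sigma^\tau=Q^*_{1/2}\cap\{t=\tau/8\}$. Thus both the exponent in Theorem \ref{separation} and the dimension in Theorem \ref{generic}(ii) are sharp.
\end{remark}

\end{document}
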